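\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Simple extensions and boundary rigidity]{Simple extensions and boundary rigidity\\ for non-convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every simply connected compact Riemannian surface with boundary and without conjugate points embeds isometrically in a simple surface. This gives a short proof of the boundary rigidity theorem of Guillarmou, Mazzucchelli and Tzou for such surfaces, by an elementary reduction to the strictly convex case due to Pestov and Uhlmann.
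\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, compact, connected Riemannian surface with non-empty boundary. Its \emph{boundary distance function}
\[
\beta_g:\pl M\times\pl M\to[0,\infty)
\]
assigns to two boundary points the infimum of the lengths of the curves in $M$ joining them. The \emph{boundary rigidity problem} is to recover $g$ from $\beta_g$, modulo diffeomorphisms that are the identity on $\pl M$. Pestov and Uhlmann \cite{PU} solved it for \emph{simple} surfaces, namely disks with strictly convex boundary and no conjugate points. Guillarmou, Mazzucchelli and Tzou later removed the convexity assumption \cite[Theorem~1]{GMT}. The purpose of this paper is to give a short proof of their theorem.

\begin{thm}\label{th1}
Let $g_1,g_2$ be Riemannian metrics without conjugate points on a simply connected compact surface with boundary $M$. If $\beta_{g_1}=\beta_{g_2}$, then $\psi^*g_2=g_1$ for some diffeomorphism $\psi:M\to M$ with $\psi|_{\pl M}=\Id$.
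\end{thm}

The proof in \cite{GMT} rebuilds the method of Pestov and Uhlmann in the presence of geodesics tangent to the boundary. It goes through a Livsic theorem, the injectivity of the X-ray transform, and a microlocal substitute for the normal operator, before recovering the conformal class and then the conformal factor. Separate arguments show that geodesics are minimizing and that $\beta_g$ determines the discontinuous lens data. We replace these steps with the following geometric statement.

\begin{thm}\label{th2}
Every simply connected compact Riemannian surface with boundary and without conjugate points embeds isometrically in the interior of a simple surface.
\end{thm}

The existence of such extensions is raised in the introduction of \cite{GMT}, where it is considered unlikely, and we have not found it proved in the literature. Given Theorem~\ref{th2}, we show that the two metrics in Theorem~\ref{th1} can be arranged to agree to infinite order at $\pl M$. We then attach the same collar to both, and obtain two simple surfaces with the same boundary distance. The only input beyond textbook geometry is the theorem of Pestov and Uhlmann for simple surfaces, stated below as Theorem~\ref{thPU}. No result of \cite{GMT} is used. We also deduce lens rigidity for disks (Corollary~\ref{c:lens}), but we do not address the results of \cite{GMT} on multiply connected surfaces or on X-ray transforms.

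Let us place the argument among earlier works. When the boundary is already strictly convex, Chen, Erchenko and Gogolev \cite{CEG} attached very negatively curved collars without creating conjugate points, and Erchenko and Lefeuvre \cite{EL} used these extensions to transfer rigidity theorems from closed surfaces to surfaces with boundary. Conformal extensions across a strictly convex boundary appear in Pigola--Veronelli \cite{PV}. Lemma~\ref{l:length} below is a form of Klingenberg's long homotopy argument. The determination of the jet of the metric at a convex boundary is due to Michel \cite{Mi} and Lassas--Sharafutdinov--Uhlmann \cite{LSU}. Proposition~\ref{p:jets} adapts the argument of Stefanov--Uhlmann \cite{SU}, who treated non-convex boundaries by applying the eikonal equation to almost tangent geodesics, starting from the lens data. The use of the strict triangle inequality in Lemma~\ref{l:chords} is taken from \cite[Section~6.2]{GMT}, and the cut-and-paste step in Section~\ref{s:final} is standard.

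The main difficulty in Theorem~\ref{th2} is that a geodesic may enter and leave the collar any number of times near the concave parts of $\pl M$. We handle all these passages at once, by means of a conformal factor $e^{2\phi}$ satisfying
\[
\|d\phi\|_g\leq C\eps\,\Delta\phi .
\]
Here $d\phi$ measures how much the collar bends geodesics, and $\Delta\phi$ measures how much negative curvature it adds. A Jacobi field with two zeros at bounded distance can only absorb a bounded amount of negative curvature. As $\eps\to0$, the bending must therefore disappear wherever the field does not, and conjugate points in the extensions would produce conjugate points in $M$.

\section{Geometric preliminaries}

\subsection{Geodesics and simple surfaces}
All metrics are $C^\infty$ up to the boundary, and $M^\circ$ denotes the interior of $M$. A \emph{geodesic} of $M$ is a solution of the geodesic equation with values in $M$. It may touch $\pl M$ or run along it. Any two points are joined by a shortest curve, which is a geodesic away from $\pl M$. If $\pl M$ is strictly convex, that is, has positive geodesic curvature, then a non-constant geodesic can meet $\pl M$ only at its endpoints.

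We say that $(M,g)$ has \emph{no conjugate points} if none of its geodesics contains a pair of conjugate points. In this case the index form is positive definite: for every geodesic $\gamma:[a,b]\to M$ of speed $\ell\geq0$,
\begin{equation}\label{e:index}
\int_a^b\big(\dot f^2-\ell^2K_g(\gamma)f^2\big)\,dt>0,
\qquad\forall f\in H^1_0(a,b)\setminus\{0\},
\end{equation}
where $K_g$ is the Gaussian curvature.

We recall the basic properties of a simple surface $(N,h)$, see \cite[Section~3.8]{PSU}. Every geodesic reaches $\pl N$ in finite time, and each exponential map $\exp_x$ is a diffeomorphism onto $N$. Any two points are joined by a unique geodesic, which depends smoothly on them and is the only shortest curve between them. The distance $d$ is smooth off the diagonal, and $-\nabla_xd(x,y)$ is the unit initial velocity of the geodesic from $x$ to $y$.

\begin{thm}[Pestov--Uhlmann {\cite[Theorem~1.1]{PU}}]\label{thPU}
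If $(N,h_1)$ and $(N,h_2)$ are simple surfaces with $\beta_{h_1}=\beta_{h_2}$, then $\psi^*h_2=h_1$ for some diffeomorphism $\psi:N\to N$ with $\psi|_{\pl N}=\Id$.
\end{thm}

\subsection{Conformal changes}
Let $h=e^{2\phi}g$ on a surface, and let $\nabla$ and $\Delta=\operatorname{div}\nabla$ refer to $g$. The Gaussian curvatures, and the geodesic curvatures of the boundary, are related by
\begin{equation}\label{e:curvatures}
K_h=e^{-2\phi}(K_g-\Delta\phi),\qquad
\kappa_h=e^{-\phi}(\kappa_g+\pl_\nu\phi),
\end{equation}
where $\nu$ is the outward $g$-unit normal. An $h$-geodesic $\gamma$ satisfies
$\nabla_t\dot\gamma=\|\dot\gamma\|_g^2\,\nabla\phi-2\,d\phi(\dot\gamma)\,\dot\gamma$.
Hence, if its $h$-speed is $\ell$,
\begin{equation}\label{e:bending}
\|\nabla_t\dot\gamma\|_g=\ell^2e^{-2\phi}\|d\phi\|_g .
\end{equation}

\section{Simple extensions}

Throughout this section, $(M,g)$ is as in Theorem~\ref{th2}. We identify $M$ with the closed unit disk of $\R^2$, and extend $g$ in an arbitrary way to a Riemannian metric on $\R^2$. The Euclidean norm is denoted by $|\cdot|$.

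\subsection{The collar}
Set $\rho(x):=|x|-1$. For $\eps\in(0,1)$, consider the smooth function
\[
F_\eps(r):=\frac1{\sqrt\eps}\int_0^re^{-\eps/s}\,ds\quad\text{for }r>0,
\qquad F_\eps(r):=0\quad\text{for }r\leq0,
\]
and define
\[
N_\eps:=\{\rho\leq\eps\},\qquad \phi_\eps:=F_\eps\circ\rho,\qquad h_\eps:=e^{2\phi_\eps}g .
\]
Notice that $N_\eps$ and $\phi_\eps$ do not depend on $g$, that $h_\eps=g$ on $M$, and that $0\leq\phi_\eps\leq\sqrt\eps$ on $N_\eps$. We shall prove Theorem~\ref{th2} in the following form.

\begin{prop}\label{p:extension}
For all sufficiently small $\eps>0$, the surface $(N_\eps,h_\eps)$ is simple.
\end{prop}

\begin{lem}\label{l:collar}
There is $C>0$ such that, for all sufficiently small $\eps>0$, the boundary of $(N_\eps,h_\eps)$ is strictly convex and
\begin{equation}\label{e:key}
\|d\phi_\eps\|_g\leq C\eps\,\Delta\phi_\eps\qquad\text{on }N_\eps .
\end{equation}
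\end{lem}

\begin{proof}
On the annulus $\{0\leq\rho\leq1\}$, the function $\|d\rho\|_g$ lies between two positive constants, while $\Delta\rho$ and the $g$-geodesic curvatures of the level circles of $\rho$ are bounded. On $\pl N_\eps$ we have $\pl_\nu\phi_\eps=e^{-1}\eps^{-1/2}\|d\rho\|_g$, which tends to $+\infty$ as $\eps\to0$. The convexity follows from \eqref{e:curvatures}.

Both sides of \eqref{e:key} vanish on $M$. For $0<r\leq\eps$ we have $F_\eps''(r)=\eps r^{-2}F_\eps'(r)\geq\eps^{-1}F_\eps'(r)$. Thus, on $N_\eps\setminus M$,
\[
\Delta\phi_\eps\geq F_\eps'(\rho)\big(\eps^{-1}\|d\rho\|_g^2-|\Delta\rho|\big),
\qquad
\|d\phi_\eps\|_g=F_\eps'(\rho)\|d\rho\|_g ,
\]
and \eqref{e:key} holds for small $\eps$.
\end{proof}

\subsection{Geodesics of bounded length}
The next lemma is the heart of the paper.

\begin{lem}\label{l:conjugate}
Let $L>0$. If $\eps>0$ is small enough, no geodesic of $(N_\eps,h_\eps)$ of length at most $L$ contains a pair of conjugate points.
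\end{lem}

\begin{proof}
Otherwise, there are $\eps_n\to0$ and $h_{\eps_n}$-geodesics $\gamma_n:[0,1]\to N_{\eps_n}$ of speed $\ell_n\leq L$ with conjugate endpoints. Write $\phi_n:=\phi_{\eps_n}$ and
\[
k_n:=\ell_n^2\,(e^{-2\phi_n}K_g)\circ\gamma_n,\qquad
q_n:=\ell_n^2\,(e^{-2\phi_n}\Delta\phi_n)\circ\gamma_n .
\]
The functions $k_n$ are uniformly bounded. By \eqref{e:bending} and \eqref{e:key},
\begin{equation}\label{e:acceleration}
\|\nabla_t\dot\gamma_n\|_g\leq C\eps_nq_n ,
\end{equation}
and in particular $q_n\geq0$. By \eqref{e:curvatures}, a normal Jacobi field vanishing at the ends of $\gamma_n$ gives a function $f_n$ with
\[
\ddot f_n+(k_n-q_n)f_n=0,\qquad f_n(0)=f_n(1)=0,\qquad\max|f_n|=1 .
\]
Multiplying the equation by $f_n$ and integrating, we get
\begin{equation}\label{e:energy}
\int_0^1\dot f_n^2\,dt+\int_0^1q_nf_n^2\,dt=\int_0^1k_nf_n^2\,dt=O(1).
\end{equation}
So the $f_n$ are bounded in $H^1_0(0,1)$, and the $\gamma_n$ are uniformly Lipschitz. After passing to a subsequence, $\ell_n\to\ell$, the curves $\gamma_n$ converge uniformly to a curve $\gamma:[0,1]\to M$, and $f_n\to f$ uniformly and weakly in $H^1_0(0,1)$. We have $\max|f|=1$. Since $k_n\to\ell^2K_g(\gamma)$ uniformly and $q_n\geq0$, equation \eqref{e:energy} yields
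\begin{equation}\label{e:nonpositive}
\int_0^1\big(\dot f^2-\ell^2K_g(\gamma)f^2\big)\,dt\leq0 .
\end{equation}

We claim that $\gamma$ is a $g$-geodesic of speed $\ell$ on every compact interval $J\subset\{f\neq0\}$. By \eqref{e:acceleration} and \eqref{e:energy},
\[
\int_0^1\|\nabla_t\dot\gamma_n\|_g\,f_n^2\,dt=O(\eps_n).
\]
For large $n$, the functions $f_n^2$ have a common positive lower bound on $J$. Therefore
\[
\ddot\gamma_n+\Gamma_{\gamma_n}(\dot\gamma_n,\dot\gamma_n)\longrightarrow0\qquad\text{in }L^1(J),
\]
where $\Gamma$ denotes the Christoffel symbols of $g$ in the coordinates of $\R^2$. The Christoffel term is uniformly bounded, so the velocities $\dot\gamma_n$ are equicontinuous on $J$. Hence $\gamma_n\to\gamma$ in $C^1(J)$, and we can pass to the limit in the integrated equation. As $\|\dot\gamma_n\|_g=\ell_ne^{-\phi_n(\gamma_n)}\to\ell$, the claim follows.

Let $(a,b)$ be a connected component of $\{f\neq0\}$. Then $\gamma|_{[a,b]}$ is a geodesic of $(M,g)$ of speed $\ell$, and $f(a)=f(b)=0$. By \eqref{e:index}, the integrand in \eqref{e:nonpositive} has positive integral over $(a,b)$. There is at least one such component, and the integrand is non-negative on $\{f=0\}$. This contradicts \eqref{e:nonpositive}.
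\end{proof}

\subsection{A bound on the length: proof of Theorem \ref{th2}}
We now use the topology of $M$ to remove the restriction on the length.

\begin{lem}\label{l:length}
Let $N\subset\R^2$ be a closed round disk of radius at most $2$, and let $h$ be a metric on $N$ with strictly convex boundary. Suppose that $A^{-1}|v|\leq\|v\|_h\leq A|v|$ for some $A\geq1$ and all $v\in TN$. If no geodesic of length at most $6A^3$ contains a pair of conjugate points, then $(N,h)$ is simple.
\end{lem}

\begin{proof}
It suffices to show that all geodesics have length at most $5A$. If not, by convexity there is a geodesic $c_0:[0,1]\to N^\circ$ of length $5A$. Let $c_1$ be the straight segment from $p:=c_0(0)$ to $c_0(1)$, whose $h$-length is at most $4A$. The curves
\[
c_s:=(1-s)c_0+sc_1,\qquad s\in[0,1],
\]
lie in $N^\circ$ and have the same endpoints. Their Euclidean length is at most $5A^2$, so their $h$-length is at most $5A^3$. By assumption, $\exp_p$ is a local diffeomorphism on the open set
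\[
\Omega:=\big\{v\in T_pN\ \big|\ \|v\|_h<6A^3,\ \exp_p(tv)\in N^\circ\ \ \forall t\in[0,1]\big\}.
\]

Each $c_s$ lifts through $\exp_p$ to a curve $\tilde c_s:[0,1]\to\Omega$ starting at $0$. Indeed, suppose that the lift exists on $[0,T)$. By the Gauss lemma,
\begin{equation}\label{e:gauss}
\|\tilde c_s(t)\|_h\leq\operatorname{length}_h\big(c_s|_{[0,t]}\big)\leq5A^3 ,
\end{equation}
so $\tilde c_s(t)$ has an accumulation point $v$ as $t\to T$. The geodesic $t\mapsto\exp_p(tv)$, $t\in[0,1]$, lies in $N$, and its endpoints $p$ and $c_s(T)$ are interior. By convexity it lies in $N^\circ$. Thus $v\in\Omega$, and the local inverse of $\exp_p$ at $v$ continues the lift to a neighborhood of $T$.

By the monodromy theorem for local homeomorphisms, the endpoint $\tilde c_s(1)$ does not depend on $s$. Since $\tilde c_0(t)=t\dot c_0(0)$, inequality \eqref{e:gauss} gives the contradiction
\[
5A=\|\tilde c_0(1)\|_h=\|\tilde c_1(1)\|_h\leq\operatorname{length}_h(c_1)\leq4A .\qedhere
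\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:extension} and Theorem~\ref{th2}]
Since $0\leq\phi_\eps\leq1$ on $N_\eps$, one constant $A$ compares all the metrics $h_\eps$ on $N_\eps$ with the Euclidean one. Lemma~\ref{l:collar}, and Lemma~\ref{l:conjugate} with $L=6A^3$, show that Lemma~\ref{l:length} applies to $(N_\eps,h_\eps)$ for all small $\eps$.
\end{proof}

\begin{rem}
Theorem~\ref{th2} implies that $(M,g)$ is non-trapping and that its geodesics are minimizing, as was shown by other means in \cite{CW} and \cite[Section~6.1]{GMT}. In dimension three, Croke and Wen \cite{CW} found a simply connected manifold without conjugate points that has a non-minimizing geodesic, so the theorem fails there. Our proof uses the dimension through \eqref{e:curvatures}: in higher dimension, the large term $F_\eps''$ does not enter the curvature of the planes tangent to the level sets of $\rho$.
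\end{rem}

\section{Boundary determination}

Throughout this section, $g_1$ and $g_2$ are as in Theorem~\ref{th1}, and $\beta:=\beta_{g_1}=\beta_{g_2}$. By Theorem~\ref{th2}, each $(M,g_i)$ lies in the interior of a simple surface $(N_i,h_i)$, whose distance we denote by $d_i$. At this stage the two extensions are unrelated.

\subsection{Chords}
A \emph{$g_i$-chord} is a non-constant geodesic segment of $(M,g_i)$ that has its endpoints on $\pl M$ and otherwise lies in $M^\circ$. Being a geodesic of $N_i$, it is the only shortest curve in $N_i$ between its endpoints $x,y$. In particular $x\neq y$, and its length is $d_i(x,y)=\beta(x,y)$.

\begin{lem}\label{l:chords}
If $x,y\in\pl M$ are joined by a $g_1$-chord, then they are joined by a $g_2$-chord, and $d_1(x,y)=d_2(x,y)$.
\end{lem}

\begin{proof}
No point $z\in\pl M\setminus\{x,y\}$ lies on the $g_1$-chord. Hence
\[
\beta(x,y)=d_1(x,y)<d_1(x,z)+d_1(z,y)\leq\beta(x,z)+\beta(z,y).
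\]
A shortest curve of $(M,g_2)$ from $x$ to $y$ thus avoids all such points $z$, and is a $g_2$-chord. Consequently $d_2(x,y)=\beta(x,y)=d_1(x,y)$.
\end{proof}

\subsection{The jet of the metric at the boundary}

\begin{prop}\label{p:jets}
There is a diffeomorphism $\psi_0:M\to M$ with $\psi_0|_{\pl M}=\Id$ such that $\psi_0^*g_2-g_1$ vanishes to infinite order along $\pl M$.
\end{prop}

\begin{proof}
The two metrics agree on $T\pl M$, because $\|\dot\alpha(0)\|_{g_i}=\lim_{s\to0}\beta(\alpha(0),\alpha(s))/|s|$ for every smooth curve $\alpha$ in $\pl M$. By the uniqueness of collars, after pulling back $g_2$ by a diffeomorphism $\psi_0$ that is the identity on $\pl M$, we can assume that they have the same boundary normal coordinates $(s,t)$. In these coordinates $M=\{t\geq0\}$ near $\pl M$, and
\[
g_i=dt^2+H_i(s,t)^{-1}ds^2,\qquad H_1(s,0)=H_2(s,0)=1 .
\]
Suppose that $H_2-H_1$ does not vanish to infinite order along $\pl M$. Then
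\[
H_2-H_1=t^ka(s,t)
\]
for some $k\geq1$ and some smooth function $a$ that is non-zero at a point $x\in\pl M$. Exchanging the two metrics if necessary, we have $a>0$ on a neighborhood $U$ of $x$ in $M$.

No $g_1$-chord is contained in $U$. Indeed, $s$ is not constant along such a chord, so its $g_2$-length would be strictly smaller than its $g_1$-length, which is the value of $\beta$ at its endpoints.

For $\theta\in(0,\pi/2)$, let $\gamma_\theta$ be the $g_1$-chord issuing from $x$ with velocity $\cos\theta\,\pl_s+\sin\theta\,\pl_t$, and let $y_\theta$ be its other endpoint. Since $\gamma_\theta$ leaves $U$ and is minimizing, there is $\delta>0$ such that
\begin{equation}\label{e:far}
d_1(x,y_\theta)\geq\delta,\qquad\forall\theta\in(0,\pi/2).
\end{equation}
Consider the smooth map sending $y\in\pl M\setminus\{x\}$ to the unit initial velocity of the $h_1$-geodesic from $x$ to $y$. Its critical points are the points $y$ at which this geodesic is tangent to $\pl M$. By Sard's theorem, $\gamma_\theta$ is transverse to $\pl M$ at $y_\theta$ for almost every $\theta$.

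Fix such a $\theta$, and set
\[
r_i:=d_i(\cdot,y_\theta),\qquad u:=r_1-r_2 .
\]
These functions are smooth near $x$. Since $\gamma_\theta$ is transverse to $\pl M$ at both ends, the $h_1$-geodesic to $y_\theta$ from any point of $\pl M$ close to $x$ is still a $g_1$-chord. By Lemma~\ref{l:chords}, $u$ vanishes on $\pl M$ near $x$. The eikonal equations read
\begin{equation}\label{e:eikonal}
(\pl_tr_i)^2+H_i(\pl_sr_i)^2=1 .
\end{equation}
At $x$ we have $\pl_tr_1=-\sin\theta$ and $\pl_sr_1=\pl_sr_2=-\cos\theta$, hence $|\pl_tr_2|=\sin\theta$. Moreover $\pl_tr_2(x)\leq0$, because the $h_2$-geodesic from $x$ to $y_\theta$ is a $g_2$-chord. Therefore $\pl_tr_2(x)=-\sin\theta$.

Subtracting the two equations \eqref{e:eikonal}, we obtain
\begin{equation}\label{e:transport}
b\,\pl_tu+c\,\pl_su=t^ka\,(\pl_sr_1)^2,
\end{equation}
where $b:=\pl_t(r_1+r_2)$ and $c:=H_2\,\pl_s(r_1+r_2)$. Notice that $b(x)=-2\sin\theta\neq0$. If $u$ is divisible by $t^j$ near $x$ for some $1\leq j\leq k$, then so is $\pl_su$. By \eqref{e:transport}, so is $\pl_tu$, and then $u$ is divisible by $t^{j+1}$. Starting from $j=1$, we find that $u$ is divisible by $t^{k+1}$ near $x$. Applying $\pl_t^k$ to \eqref{e:transport} at $x$ now gives
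\[
-2\sin\theta\;\pl_t^{k+1}u(x)=k!\,a(x)\cos^2\theta .
\]
The derivative $\pl_t^{k+1}u(x)$ is bounded independently of $\theta$, because $d_1$ and $d_2$ are smooth off the diagonal and, by \eqref{e:far}, $y_\theta$ stays in a compact subset of $\pl M\setminus\{x\}$. Letting $\theta\to0$ through the admissible values, we get $a(x)=0$, a contradiction.
\end{proof}

\section{Boundary and lens rigidity}\label{s:final}

\subsection{Attaching a common collar: proof of Theorem \ref{th1}}
By Proposition~\ref{p:jets}, we can assume that $g_1-g_2$ vanishes to infinite order along $\pl M$. Identify $M$ with the closed unit disk, extend $g_1$ to $\R^2$, and extend $g_2$ by setting $g_2:=g_1$ outside $M$. Both extensions are smooth. By Proposition~\ref{p:extension}, we can fix $\eps>0$ so small that both metrics
\[
h_i:=e^{2\phi_\eps}g_i,\qquad i=1,2,
\]
are simple on $N:=N_\eps$. We have $h_i=g_i$ on $M$, and $h_1=h_2$ on $N\setminus M$.

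We claim that $\beta_{h_1}=\beta_{h_2}$. Take a smooth curve in $N$ joining two points of $\pl N$. After an arbitrarily $C^1$-small perturbation with fixed endpoints, it is transverse to $\pl M$, and so meets $M$ in finitely many arcs with endpoints on $\pl M$. Replace each arc with a shortest curve of $(M,g_2)$ having the same endpoints. Since $\beta_{g_1}=\beta_{g_2}$, the $h_2$-length of the new curve is at most the $h_1$-length of the old one. Thus $\beta_{h_2}\leq\beta_{h_1}$, and the claim follows by symmetry.

Theorem~\ref{thPU} provides a diffeomorphism $\psi:N\to N$ with $\psi|_{\pl N}=\Id$ and $\psi^*h_2=h_1$. Consider the closed subset
\[
Z:=\big\{x\in N\setminus M\ \big|\ \psi(x)=x,\ d\psi(x)=\Id\big\}
\]
of the connected annulus $N\setminus M$. It contains $\pl N$, since $d\psi$ fixes the vectors tangent to $\pl N$ and the common inward unit normal of $h_1$ and $h_2$. As the two metrics coincide on the annulus, $\psi$ fixes pointwise the short geodesics issuing from points of $Z$, so $Z$ is also open. Hence $\psi$ is the identity on $N\setminus M$, and by continuity on $\pl M$. It therefore restricts to a diffeomorphism of $M$ with $\psi|_{\pl M}=\Id$ and $\psi^*g_2=g_1$.
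\qed

\subsection{Lens rigidity}
For a unit vector $v$ based on $\pl M$, let $\tau_g^+(v)\geq0$ be the maximal time for which the geodesic with initial velocity $v$ stays in $M$, and let $\sigma_g(v)$ be its velocity at that time. The pair $(\tau_g^+,\sigma_g)$ is the \emph{lens data}. For the surfaces of Theorem~\ref{th2}, $\tau_g^+$ is everywhere finite.

\begin{cor}\label{c:lens}
Let $g_1,g_2$ be Riemannian metrics without conjugate points on a simply connected compact surface with boundary $M$. If they coincide at the points of $\pl M$ and have the same lens data, then the conclusion of Theorem~\ref{th1} holds.
\end{cor}

\begin{proof}
By Theorem~\ref{th1} and symmetry, it suffices to prove that $\beta_{g_2}\leq\beta_{g_1}$. Write $(\tau^+,\sigma)$ for the common lens data. If a $g_1$-chord of length $\ell$ has initial and final unit velocities $v$ and $w$, then $\sigma(v)=\sigma(w)$ and $\tau^+(v)-\tau^+(w)=\ell$. Read for $g_2$, these identities say that a geodesic of $(M,g_2)$ of length $\ell$ joins the same endpoints.

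Now take a shortest curve of $(M,g_1)$ between $x,y\in\pl M$, and let $\delta>0$. Cut it at points of $\pl M$ into finitely many pieces, each of which is a chord or has length at most $\delta$. Replace the chords with $g_2$-geodesics as above, and each remaining piece with the shorter arc of $\pl M$ between its endpoints. These arcs have the same length for both metrics, and they are longer than the pieces they replace by a factor at most $1+o(1)$, uniformly as $\delta\to0$. Hence $\beta_{g_2}(x,y)\leq\beta_{g_1}(x,y)$.
\end{proof}

\end{document}
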